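\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\de}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\spt}{spt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the Bernstein theorem in $\HH$]{A short proof of the Bernstein theorem for Lipschitz intrinsic graphs in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C17, 49Q20}
\keywords{Heisenberg group, intrinsic graph, Bernstein problem, stability}

\begin{document}

\begin{abstract}
Nicolussi and Serra Cassano showed that every stable entire intrinsic graph of a locally Lipschitz function in the first Heisenberg group is an intrinsic plane. We give a short, self-contained proof. One family of test functions, built from vertical derivatives of first integrals, serves for both variations of the area. Rigidity then follows from the Cauchy--Schwarz inequality.
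\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The first Heisenberg group $\HH$ is the basic model for Geometric Measure Theory in Carnot groups, and the Bernstein problem is one of its most studied questions; see the survey~\cite{SCV}. The answer depends on how regular the surface is assumed to be. This paper gives a new proof in the locally Lipschitz case.

Let $X$, $Y$ and $Z=[X,Y]$ be the standard basis of the Lie algebra of $\HH$. A function $f:\R^2\to\R$ determines an \emph{intrinsic graph} $\Gamma_f$, obtained by moving each point $\exp(yY+tZ)$ along $X$ for time $f(y,t)$. Its sub-Riemannian area is the integral of $\sqrt{1+(\nabla^ff)^2}$, where $\nabla^f=\de_y+f\de_t$. Critical points of this functional are called \emph{stationary}, and those with non-negative second variation are called \emph{stable}. The flat surfaces are the \emph{intrinsic planes}, that is, the cosets of two-dimensional subgroups.

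An entire stationary graph need not be flat, even when it is smooth~\cite{DGN}. Entire stable graphs were shown to be flat by Barone Adesi, Serra Cassano and Vittone~\cite{BSV} for $f\in C^2$, and by Galli and Ritor\'e~\cite{GaR} for $f\in C^1$. Related results on $C^2$ surfaces are in~\cite{DGNP,HRR}. The theorem that we reprove is the following.

\begin{theorem}[Nicolussi and Serra Cassano {\cite[Theorem 1.1]{NSC}}]\label{thm:main}
The intrinsic graph of every stable $f\in\Lip_{loc}(\R^2)$ is an intrinsic plane.
\end{theorem}

The proof in~\cite{NSC}, modelled on~\cite{BSV}, first shows that the integral curves of $\nabla^f$ are parabolas $t=a(\tau)y^2/2+b(\tau)y+\tau$. It then
\begin{enumerate}
\item builds global Lagrangian coordinates $(y,\tau)$ out of them;
\item rewrites the second variation in these coordinates;
\item localizes it to a Hardy-type inequality on almost every parabola;
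\item quotes from~\cite{BSV} that this inequality forces $2a'=(b')^2$;
\item excludes the case $2a'=(b')^2>0$ by a separate argument.
\end{enumerate}
The extension to a Sobolev class in~\cite{NSV} uses the same strategy. The extension to sub-Finsler structures and complete surfaces in~\cite{GiR} goes through a Codazzi-type equation along the rulings and a geometric second variation formula. Young~\cite{Y} treats ruled graphs of low regularity by another method, but assumes that they minimize area.

Our proof uses the parabolas and none of the steps (1)--(5). It rests on one identity. The linearization of $f\mapsto\nabla^ff$ is the operator $\Lambda=\nabla^f+\de_tf$, and for smooth functions
\begin{equation}\label{eq:commute}
\Lambda(\de_tv)=\de_t(\nabla^fv).
\end{equation}
Hence, if $\nabla^fv=0$, varying $f$ in the direction $\de_tv$ leaves the area integrand unchanged to first order. Stationarity says that the bounded function $w=\nabla^ff/\sqrt{1+(\nabla^ff)^2}$ satisfies $\nabla^fw=0$, and $\de_tw\ge0$ because the parabolas do not cross. Testing stability with $\psi^2\de_tw$, for a cutoff $\psi$, gives
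\[
\int_{\R^2}(\de_tw)^3\,\psi^4\le16\int_{\R^2}\de_tw\,(\nabla^f\psi)^4 .
\]
The integral of $\de_tw$ on a vertical line is at most $2$. So the right-hand side is $O(R^{-3})$ for a cutoff at scale $R$, and $w$ must be constant.

Several ingredients come from earlier work. The use of non-crossing parabolas goes back to~\cite{BSV}. Our treatment of the first variation is a condensed form of~\cite[Section 4]{NSC}: in Lagrangian coordinates, the test function is the one of~\cite[Lemma 4.2]{NSC}. Lemma~\ref{lem:test}, which replaces~\eqref{eq:commute} for Lipschitz functions, is a difference-quotient version of Friedrichs' commutator lemma~\cite{F,DL}. Testing stability with a curvature-like quantity times a cutoff, and then absorbing, is the scheme of Schoen, Simon and Yau~\cite{SSY}. It was brought to Heisenberg groups in~\cite{GPV} by means of a Simons formula. What is new here, as far as we know, is the use of $\de_tw$ in the second variation, the resulting estimate, and the treatment of both variations by a single lemma.

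No result of the cited papers enters the proof. We use only textbook facts on Lipschitz functions and on ordinary differential equations. We do not address the more general settings of~\cite{GiR,NSV}, nor the question of the optimal regularity, which is discussed in~\cite{NSV,Y}.

\subsection*{Plan of the paper}
Section~\ref{sec:prel} fixes the notation and derives the variation formulas. The test functions are constructed in Section~\ref{sec:test}. We insert them in the first variation in Section~\ref{sec:first}, and in the second variation in Section~\ref{sec:second}, where Theorem~\ref{thm:main} is proved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries and notation}\label{sec:prel}

We adopt the conventions of~\cite{NSC}. Thus $\HH$ is $\R^3$ with the product
\[
(x,y,z)(x',y',z')=\big(x+x',\,y+y',\,z+z'+\tfrac12(xy'-x'y)\big),
\]
and
\[
\Gamma_f=\big\{\big(f(y,t),\,y,\,t-\tfrac12yf(y,t)\big):(y,t)\in\R^2\big\}.
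\]
For $f(y,t)=ay+b$ this is the set $\{x=ay+b\}$. It is a coset of the subgroup $\{x=ay\}$, hence an intrinsic plane.

From now on $f\in\Lip_{loc}(\R^2)$ is fixed. Unless otherwise indicated, integrals are over $\R^2$ with respect to Lebesgue measure. For $\omega\subset\R^2$ open, $\Lip_c(\omega)$ denotes the Lipschitz functions with compact support in $\omega$, extended by zero. We set
\[
u:=\nabla^ff\in L^\infty_{loc}(\R^2),\qquad
w:=\frac{u}{\sqrt{1+u^2}},\qquad
\Lambda\varphi:=\nabla^f\varphi+\de_tf\,\varphi .
\]

The area of the graph over $E\subset\R^2$ is $\mathscr A_f(E)=\int_E\sqrt{1+u^2}$. For $\varphi\in C^\infty_c(\R^2)$, let $I_f(\varphi)$ and $II_f(\varphi)$ be the first and second derivatives of $\epsilon\mapsto\mathscr A_{f+\epsilon\varphi}(\spt\varphi)$ at $\epsilon=0$. The function $f$ is \emph{stationary} if $I_f(\varphi)=0$ for all such $\varphi$. It is \emph{stable} if, in addition, $II_f(\varphi)\ge0$ for all such $\varphi$.

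In the expansion
\[
\nabla^{f+\epsilon\varphi}(f+\epsilon\varphi)=u+\epsilon\,\Lambda\varphi+\epsilon^2\varphi\,\de_t\varphi
\]
all coefficients are bounded on $\spt\varphi$. Differentiating under the integral sign, we get the known formulas (compare~\cite{MSV})
\[
I_f(\varphi)=\int w\,\Lambda\varphi,\qquad
II_f(\varphi)=\int\left[\frac{(\Lambda\varphi)^2}{(1+u^2)^{3/2}}+w\,\de_t(\varphi^2)\right].
\]
Both integrals are continuous under $W^{1,2}$ convergence of functions $\varphi$ supported in a fixed compact set. By mollification, the conditions $I_f(\varphi)=0$ and $II_f(\varphi)\ge0$ therefore pass from $C^\infty_c(\R^2)$ to $\Lip_c(\R^2)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{First integrals and test functions}\label{sec:test}

\subsection{Characteristics and first integrals}\label{sec:flow}
A \emph{characteristic} is a maximal solution $\gamma$ of $\gamma'(y)=f(y,\gamma(y))$, which we identify with its graph. Exactly one characteristic passes through each point of $\R^2$. If a function $g$ is differentiable at $(y,\gamma(y))$, then
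\begin{equation}\label{eq:chain}
\frac{\mathrm d}{\mathrm dy}\,g(y,\gamma(y))=\nabla^fg(y,\gamma(y)).
\end{equation}
A \emph{first integral} on an open set $\omega$ is a function $v\in\Lip_{loc}(\omega)$ with $\nabla^fv=0$ almost everywhere. By~\eqref{eq:chain} and Rademacher's theorem, every locally Lipschitz function that is constant along characteristics is a first integral.

We recall the usual \emph{flow box} at a point $(y_0,t_0)$. Let $\chi(\cdot,\tau)$ be the characteristic through $(y_0,\tau)$. On a small open square $Q$ centered at $(y_0,t_0)$, the map $\Psi(y,\tau):=(y,\chi(y,\tau))$ is defined and takes values in a ball. Let $M$ bound both $|f|$ and the Lipschitz constant of $f$ on that ball. The equation and Gr\"onwall's lemma give
\[
|\de_y\chi|\le M,\qquad
e^{-M|y-y_0|}\le\frac{\chi(y,\tau')-\chi(y,\tau)}{\tau'-\tau}\le e^{M|y-y_0|}\quad(\tau'\ne\tau).
\]
Hence $\Psi$ is a biLipschitz map of $Q$ onto an open neighborhood $\omega$ of $(y_0,t_0)$. Its inverse has the form $\Psi^{-1}(y,t)=(y,v(y,t))$, where $v$ is a first integral on $\omega$ that is increasing in $t$.

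\subsection{Construction of the test functions}
If $v$ is a first integral, then $\de_tv$ is only locally bounded. The next lemma allows us to use it in a test function nonetheless.

\begin{lemma}\label{lem:test}
Let $v$ be a first integral on an open set $\omega$, and let $\psi\in\Lip_c(\omega)$. There are functions $\varphi_h\in\Lip_c(\omega)$, supported in $\spt\psi$, such that
\[
\varphi_h\to\psi\,\de_tv
\quad\text{and}\quad
\Lambda\varphi_h\to\de_tv\,\nabla^f\psi
\qquad\text{in $L^2$, as $h\to0$.}
\]
\end{lemma}

\begin{proof}
Write $g^h(y,t):=g(y,t+h)$ and $\delta_hg:=(g^h-g)/h$. For small $h\neq0$, set $\varphi_h:=\psi\,\delta_hv$. Applying $\delta_h$ to the equation $\de_yv+f\de_tv=0$ gives $\nabla^f(\delta_hv)=-\delta_hf\,(\de_tv)^h$ almost everywhere near $\spt\psi$. Therefore
\[
\Lambda\varphi_h=\delta_hv\,\nabla^f\psi+\psi\,\big[\de_tf\,\delta_hv-\delta_hf\,(\de_tv)^h\big].
\]
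On $\spt\psi$, the functions $\delta_hf$, $\delta_hv$ and $(\de_tv)^h$ are bounded uniformly in $h$. They converge in $L^2(\spt\psi)$ to $\de_tf$, $\de_tv$ and $\de_tv$, respectively: the first two by dominated convergence, the third by continuity of translations. So the bracket tends to zero in $L^2(\spt\psi)$, and both limits follow.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Consequences of the first variation}\label{sec:first}

By Section~\ref{sec:prel}, a stationary function satisfies
\begin{equation}\label{eq:first}\tag{$1^{st}$VF}
\int w\,\Lambda\varphi=0\qquad\text{for all }\varphi\in\Lip_c(\R^2).
\end{equation}

\begin{theorem}\label{thm:first}
Let $f\in\Lip_{loc}(\R^2)$ be stationary. Then every characteristic is defined on all of $\R$ and is a polynomial of degree at most two. After a modification on a null set, $u$ is locally Lipschitz, is non-decreasing in $t$, and equals the constant $\gamma''$ along each characteristic $\gamma$.
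\end{theorem}

\begin{proof}
Take a flow box $\Psi:Q\to\omega$ at a point $(y_0,t_0)$, with $\chi$ and $v$ as in Section~\ref{sec:flow}. Given $\theta\in C^\infty_c(Q)$, let $\psi:=\theta\circ\Psi^{-1}\in\Lip_c(\omega)$. By~\eqref{eq:chain}, $\nabla^f\psi=(\de_y\theta)\circ\Psi^{-1}$ almost everywhere. Insert the functions $\varphi_h$ of Lemma~\ref{lem:test} in~\eqref{eq:first} and let $h\to0$. Substituting $\tau=v(y,t)$ for each fixed $y$, we obtain
\[
0=\int_\omega w\,\nabla^f\psi\;\de_tv\dd t\dd y=\int_Q(w\circ\Psi)\,\de_y\theta\dd\tau\dd y .
\]
Thus $w\circ\Psi$ agrees almost everywhere with a function of $\tau$ alone. Since $w$ determines $u$, we have $u\circ\Psi=a(\tau)$ almost everywhere, for some function $a$.

Both $\Psi$ and $\Psi^{-1}$ preserve null sets, so~\eqref{eq:chain} gives $\de_y(f\circ\Psi)=a(\tau)$ almost everywhere in $Q$. As $f\circ\Psi$ is Lipschitz, for almost every $\tau$ and all $y$ we get
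\begin{equation}\label{eq:affine}
\de_y\chi(y,\tau)=f(\Psi(y,\tau))=f(y_0,\tau)+a(\tau)(y-y_0).
\end{equation}
Solving for $a(\tau)$ at one fixed $y\ne y_0$ shows that $a$ has a Lipschitz representative. With this representative, \eqref{eq:affine} holds on all of $Q$ by continuity. Hence $\de_y^2\chi(y,\tau)=a(\tau)$ everywhere in $Q$.

Since $(y_0,t_0)$ was arbitrary, each characteristic has locally constant second derivative. It is therefore a polynomial of degree at most two on its interval of definition. That interval is $\R$, because a polynomial cannot blow up in finite time.

Now assign to each point of $\R^2$ the number $\gamma''$, where $\gamma$ is the characteristic through that point. On a flow box this function is $a\circ v$. So it is locally Lipschitz and equal to $u$ almost everywhere, and we take it as the representative of $u$.

Finally, if two characteristics satisfy $\gamma_1<\gamma_2$ at one point, then they do so on all of $\R$, by uniqueness. The positive polynomial $\gamma_2-\gamma_1$ must have $\gamma_2''-\gamma_1''\ge0$. This says that $u$ is non-decreasing in $t$.
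\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Consequences of the second variation}\label{sec:second}

Let $f$ be stable. By Theorem~\ref{thm:first}, $w$ is locally Lipschitz, constant along characteristics and non-decreasing in $t$. In particular, $w$ is a first integral on $\R^2$. Since $|w|<1$, we also have
\begin{equation}\label{eq:mass}
\de_tw\ge0\quad\text{a.e.},\qquad\int_\R\de_tw(y,t)\dd t\le2\quad\text{for all }y\in\R .
\end{equation}
In $II_f(\varphi)\ge0$, we bound the factor $(1+u^2)^{-3/2}$ by $1$ and integrate the second term by parts. The result is
\begin{equation}\label{eq:second}\tag{$2^{nd}$VF}
\int\de_tw\,\varphi^2\le\int(\Lambda\varphi)^2\qquad\text{for all }\varphi\in\Lip_c(\R^2).
\end{equation}
From this we shall deduce Theorem~\ref{thm:main}, in the following explicit form.

\begin{theorem}\label{thm:second}
Let $f\in\Lip_{loc}(\R^2)$ be stable. Then $f(y,t)=ay+b$ for some $a,b\in\R$.
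\end{theorem}

We first prove the estimate announced in the introduction.

\begin{lemma}\label{lem:estimate}
If $f$ is stable, then for all $\psi\in\Lip_c(\R^2)$
\[
\int(\de_tw)^3\,\psi^4\le16\int\de_tw\,(\nabla^f\psi)^4 .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:test} with $v=w$ and with $\psi^2$ in place of $\psi$. Insert $\varphi_h$ in~\eqref{eq:second} and let $h\to0$, recalling that $\de_tw$ is bounded on $\spt\psi$. By $\de_tw\ge0$ and the Cauchy--Schwarz inequality,
\begin{align*}
\int(\de_tw)^3\psi^4
&\le4\int(\de_tw)^2\,\psi^2\,(\nabla^f\psi)^2\\
&\le4\left(\int(\de_tw)^3\psi^4\right)^{1/2}\left(\int\de_tw\,(\nabla^f\psi)^4\right)^{1/2}.
\end{align*}
All the integrals are finite, so the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Suppose that $w$ takes two values $\alpha<\beta$. It takes them along two characteristics $\gamma_\alpha$ and $\gamma_\beta$, both defined on $\R$. Since $w$ is non-decreasing in $t$,
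\[
\{\alpha<w<\beta\}\subset\{(y,t):\gamma_\alpha(y)<t<\gamma_\beta(y)\}.
\]
Choose a non-zero $\rho\in C^\infty_c((\alpha,\beta))$ with $0\le\rho\le1$, and for $R>0$ set
\[
\psi_R(y,t):=\rho(w(y,t))\,\max\{1-|y|/R,\,0\}.
\]
By the inclusion above, $\psi_R\in\Lip_c(\R^2)$. The function $\rho(w)$ is a first integral, so $|\nabla^f\psi_R|\le1/R$ almost everywhere, and $\nabla^f\psi_R=0$ for $|y|>R$. Lemma~\ref{lem:estimate} and~\eqref{eq:mass} give
\[
\int(\de_tw)^3\,\psi_R^4\le\frac{16}{R^4}\int_{-R}^R\int_\R\de_tw\dd t\dd y\le\frac{64}{R^3}.
\]
As $R\to\infty$, the functions $\psi_R$ increase to $\rho(w)$. Hence $\rho(w)\,\de_tw=0$ almost everywhere. This is impossible, because for every $y$
\[
\int_{\gamma_\alpha(y)}^{\gamma_\beta(y)}\rho(w)\,\de_tw\dd t=\int_\alpha^\beta\rho(r)\dd r>0 .
\]

So $w$ is constant, and $u$ equals a constant $a$. By Theorem~\ref{thm:first}, each characteristic has the form $\gamma(y)=ay^2/2+by+c$. Two such curves with different $b$ would cross, so $b$ is the same for all of them. Thus $f(y,\gamma(y))=\gamma'(y)=ay+b$ along every characteristic, and the characteristics cover $\R^2$.
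\end{proof}

\begin{remark}
One can see where the argument breaks down without the Lipschitz assumption. The stable non-planar graph of~\cite[Theorem 7.1]{NSC} is locally Lipschitz away from the origin, and it has $u=2t/y^2$ on $\{0<t<y^2/2\}$. On that region $\de_tw$ is comparable to $y^{-2}$, which is not square integrable there near the origin. So $\psi_R^2\,\de_tw$ is not an $L^2$ limit of test functions.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{BSV} V.~Barone Adesi, F.~Serra Cassano and D.~Vittone, \emph{The Bernstein problem for intrinsic graphs in Heisenberg groups and calibrations}, Calc. Var. Partial Differential Equations \textbf{30} (2007), 17--49.

\bibitem{DGN} D.~Danielli, N.~Garofalo and D.~M.~Nhieu, \emph{A notable family of entire intrinsic minimal graphs in the Heisenberg group which are not perimeter minimizing}, Amer. J. Math. \textbf{130} (2008), 317--339.

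\bibitem{DGNP} D.~Danielli, N.~Garofalo, D.~M.~Nhieu and S.~D.~Pauls, \emph{Instability of graphical strips and a positive answer to the Bernstein problem in the Heisenberg group $\HH^1$}, J. Differential Geom. \textbf{81} (2009), 251--295.

\bibitem{DL} R.~J.~DiPerna and P.-L.~Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511--547.

\bibitem{F} K.~O.~Friedrichs, \emph{The identity of weak and strong extensions of differential operators}, Trans. Amer. Math. Soc. \textbf{55} (1944), 132--151.

\bibitem{GaR} M.~Galli and M.~Ritor\'e, \emph{Area-stationary and stable surfaces of class $C^1$ in the sub-Riemannian Heisenberg group $\HH^1$}, Adv. Math. \textbf{285} (2015), 737--765.

\bibitem{GPV} G.~Giovannardi, A.~Pinamonti and S.~Verzellesi, \emph{Curvature estimates for minimal hypersurfaces in the Heisenberg group}, arXiv:2409.20359.

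\bibitem{GiR} G.~Giovannardi and M.~Ritor\'e, \emph{The Bernstein problem for $(X,Y)$-Lipschitz surfaces in three-dimensional sub-Finsler Heisenberg groups}, arXiv:2105.02179.

\bibitem{HRR} A.~Hurtado, M.~Ritor\'e and C.~Rosales, \emph{The classification of complete stable area-stationary surfaces in the Heisenberg group $\HH^1$}, Adv. Math. \textbf{224} (2010), 561--600.

\bibitem{MSV} R.~Monti, F.~Serra Cassano and D.~Vittone, \emph{A negative answer to the Bernstein problem for intrinsic graphs in the Heisenberg group}, Boll. Unione Mat. Ital. (9) \textbf{1} (2008), 709--727.

\bibitem{NSC} S.~Nicolussi and F.~Serra Cassano, \emph{The Bernstein problem for Lipschitz intrinsic graphs in the Heisenberg group}, Calc. Var. Partial Differential Equations \textbf{58} (2019). Statement numbers refer to arXiv:1809.04586.

\bibitem{NSV} S.~Nicolussi Golo, F.~Serra Cassano and M.~Vedovato, \emph{The Bernstein problem for Sobolev intrinsic graphs in the Heisenberg group}, arXiv:2508.13717.

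\bibitem{SSY} R.~Schoen, L.~Simon and S.-T.~Yau, \emph{Curvature estimates for minimal hypersurfaces}, Acta Math. \textbf{134} (1975), 275--288.

\bibitem{SCV} F.~Serra Cassano and M.~Vedovato, \emph{The Bernstein problem in Heisenberg groups}, Le Matematiche \textbf{75} (2020), 377--403.

\bibitem{Y} R.~Young, \emph{Area-minimizing ruled graphs and the Bernstein problem in the Heisenberg group}, arXiv:2105.08890.

\end{thebibliography}

\end{document}
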